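\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\d{\,{\rm d}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\I{\mathcal{I}}
\def\T{\mathcal{T}}
\def\epsilon{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\title{L\'evy area and Brownian windings to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand to all orders, almost surely and in every $L^p$, the area of the set of points around which a planar Brownian motion winds $n$ times. The coefficients come from the powers of one complex field, whose real part is the winding function and whose imaginary part is half the occupation measure. This gives the optimal exponent in Sauzedde's estimate of the large winding set. It also turns his Cauchy limit theorem for the average winding around Poisson points into a local limit theorem with a complete expansion.
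\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

Let $B=X+iY:[0,1]\to\C$ be a Brownian motion started at $0$. Close its path with a straight segment, and let $\theta(z)$ be the winding number of the resulting loop around $z$. For a smooth path, the integral of $\theta$ over the plane would be the signed area
\[
\mathcal A=\int_0^1X\d Y-\tfrac12X_1Y_1 .
\]
For $B$, this quantity is the L\'evy area, but $\theta$ is not integrable. The obstruction lies in the slow decay of the areas
\[
A_n=|\{\theta=n\}|\quad(n\in\Z\setminus\{0\}),\qquad D_N=|\{\theta\geq N\}|\quad(N\geq1).
\]

That Brownian windings have Cauchy tails goes back to Spitzer \cite{Spitzer}. Werner proved that $n^2A_n\to\frac1{2\pi}$ in $L^2$ \cite{Werner94}, and recovered $\mathcal A$ from regularised integrals of $\theta$ \cite{Werner95}. In \cite{LAWA}, Sauzedde showed that, almost surely and in every $L^p$,
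\[
ND_N-\tfrac1{2\pi}=O(N^{-\delta})\qquad\text{for all }\delta<\tfrac12,
\]
and asked whether $\frac12$ is optimal. The main theorem of that paper concerns the sum $\Sigma_K$ of the values of $\theta$ over a Poisson process of intensity $K\d z$: for almost every path, $\Sigma_K/K$ converges in distribution to a Cauchy law centred at $\mathcal A$. He later extended the leading-order results to weighted areas and general $1$-forms \cite{BWE,Green}, and to the joint windings of two paths \cite{Inter}. The last paper is motivated by the search for the second term of $D_N$. To our knowledge, this term has remained unknown and the exponent $\frac12$ has not been improved.

We obtain all the terms. Let $\theta^\epsilon$ and $\nu^\epsilon$ be the winding function and the occupation measure of $B$, mollified at scale $\epsilon$ (see Section \ref{sec:def}).

\begin{theoremi}\label{th:areas}
For every $k\geq1$, the limit
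\[
m_k=\lim_{\epsilon\to0}\int_\C\Big(\theta^\epsilon(z)+\frac i2\,\nu^\epsilon(z)\Big)^k\d z
\]
exists in $L^p$ for all $p<\infty$ and does not depend on the mollifier. One has $m_1=\mathcal A+\frac i2$. There are random variables $R_J$, with $\|R_J\|_{L^p}\leq C_p^J(J!)^2$ for all $p<\infty$, such that almost surely, for all $J\geq1$ and $n\neq0$,
\[
\Big|A_n-\frac1\pi\sum_{k=1}^{J-1}\frac{\Im m_k}{n^{k+1}}\Big|\leq\frac{R_J}{|n|^{J+1}} .
\]
In particular, with $W=\Im m_2=\lim_{\epsilon\to0}\int\theta^\epsilon\nu^\epsilon\d z$, almost surely and in every $L^p$,
\[
A_n=\frac1{2\pi n^2}+\frac W{\pi n^3}+O(n^{-4}),\qquad
D_N=\frac1{2\pi N}+\frac{1+2W}{4\pi N^2}+O(N^{-3}).
\]
The law of $W$ has no atom.
\end{theoremi}

The optimal exponent is therefore $\delta=1$: it is attained, and almost surely no larger one works. Even the almost sure convergence of $n^2A_n$ seems to be new. The variable $W$ is a renormalised version of $\int_0^1\theta(B_t)\d t$, the mean winding of the path around its own points. It was expected in \cite{Inter} that the second term of $D_N$ would be determined by the self-intersection local time. However, reflecting the path changes the sign of $W$ and preserves the renormalised self-intersection local time, so the former is not a function of the latter.

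To state the second result, define polynomials $P_j$ by the identity of formal series
\[
\exp\Big(\sum_{k\geq2}h^{k-1}\frac{m_ky^k}{k!}\Big)=\sum_{j\geq0}h^jP_j(y),
\]
and let $r_j(w)$ be obtained from $P_j$ by replacing each $y^l$ with $l!\,w^{-l-1}$. Thus
\[
r_0(w)=\frac1w,\qquad r_1(w)=\frac{m_2}{w^3},\qquad r_2(w)=\frac{m_3}{w^4}+\frac{3m_2^2}{w^5}.
\]
Note that $\frac1\pi\Im r_0(x-m_1)$ is the Cauchy density with position $\mathcal A$ and scale $\frac12$. We write $\P'$ for the law of the Poisson process, the path being fixed.

\begin{theoremi}\label{th:poisson}
For almost every path and every $J\geq1$, there is a constant $C$ such that for all $K\geq1$ and all $n\in\Z$, with $x=n/K$,
\[
\Big|K\,\P'(\Sigma_K=n)-\frac1\pi\Im\sum_{j=0}^{J-1}K^{-j}r_j(x-m_1)\Big|\leq\frac{CK^{-J}}{1+x^2}.
\]
Moreover, let $Z$ be a Cauchy variable with position $\mathcal A$ and scale $\frac12$, and let $[KZ]$ be the integer nearest to $KZ$. Then, for almost every path,
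\[
K\,d_{TV}\big(\Sigma_K,[KZ]\big)\underset{K\to\infty}\longrightarrow\frac1{2\pi}\int_\R\Big|\Im\frac{m_2}{(x-i/2)^3}\Big|\d x\ \in(0,\infty).
\]
\end{theoremi}

The case $J=1$ already contains the main theorem of \cite{LAWA}, with a relative error $O(1/K)$ which is uniform over all the integers.

Theorem \ref{th:areas} is an analogue of Le Gall's expansion of the area of the Wiener sausage \cite{LeGall90}, except that no counterterm is needed. The function $\theta^\epsilon$ is taken from \cite{Ampere}, where Sauzedde renormalises $\int(\theta^\epsilon)^2$ and observes that its divergence cancels that of a multiple of the self-intersection local time. This cancellation is the convergence of the real part in the definition of $m_2$. Behind the field $\theta^\epsilon+\frac i2\nu^\epsilon$ lies an idea from physics: perturbation theory for an Aharonov--Bohm flux becomes finite once a contact interaction proportional to the absolute value of the flux is added, or equivalently after a non-unitary change of gauge \cite{BL,Ouvry,DFO}. We use a probabilistic form of this change of gauge. Our proofs do not rely on the estimates of the papers above.

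Section \ref{sec:def} states a regularity theorem which underlies both results. It is proved in Sections \ref{sec:prelim} to \ref{sec:path}, and the expansions are deduced from it in Section \ref{sec:exp}. Section \ref{sec:atom} shows that $W$ has no atom. Section \ref{sec:disc} treats exceptional times and the Brownian loop, and says what is left open.

\section{First definitions and main results}\label{sec:def}

\subsection{The complex winding of a curve}

We extend $B$ to a two-sided Brownian motion, and set $B'_v=B_{-v}$ for $v\geq0$. For $s\leq t$, let $\gamma_{s,t}$ be the loop which follows $B$ on $[s,t]$ and then the segment from $B_t$ to $B_s$. Its winding function $\theta_{s,t}$ is defined almost everywhere, because the range of $B$ is almost surely negligible. We set $\T=[-1,0]\times[0,1]$, and we drop the indices when $(s,t)=(0,1)$.

Fix a smooth radial function $\rho\geq0$ of integral $1$, supported in the unit disc. For $\epsilon\in(0,1]$, let $\rho_\epsilon=\epsilon^{-2}\rho(\cdot/\epsilon)$, and let $\omega_\epsilon$ be the convolution of $\rho_\epsilon$ with $x\mapsto1/x$. We define
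\[
\theta^\epsilon_{s,t}(z)=\frac1{2\pi}\Im\oint_{\gamma_{s,t}}\omega_\epsilon(x-z)\d x,\qquad
\nu^\epsilon_{s,t}(z)=\int_s^t\rho_\epsilon(B_v-z)\d v,\qquad
\zeta^\epsilon_{s,t}=\theta^\epsilon_{s,t}+\frac i2\nu^\epsilon_{s,t}.
\]
The first integral is a complex line integral, taken in the sense of Stratonovich along $B$. It is additive and changes sign under time reversal. We use versions which are continuous in $(s,t,z)$. Since $\omega_\epsilon(x)=1/x$ for $|x|\geq\epsilon$, almost surely
\begin{equation}\label{eq:local}
\zeta^\epsilon_{s,t}(z)=\theta_{s,t}(z)\qquad\text{whenever }\dist(z,\gamma_{s,t})>\epsilon .
\end{equation}
Indeed, this follows from It\^o's formula for rational $s,t,z$, and extends by continuity. In particular, $\zeta^\epsilon_{s,t}$ has compact support.

For $\beta\in(0,1)$, let $\|f\|_\beta$ be the sum of the supremum norm and of the $\beta$-H\"older seminorm of $f:\C\to\C$. Let $E_\beta$ be the completion of $L^1(\C)$ for the norm
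\[
\|g\|_{-\beta}=\sup\Big\{\Big|\int fg\d z\Big|:\ \|f\|_\beta\leq1\Big\}.
\]
Our main object is the compactly supported function
\[
\Phi_{s,t}(u)=e^{iu\theta_{s,t}}-1\in E_\beta,\qquad u\in[0,2\pi].
\]
Derivatives at the ends of an interval are always one-sided.

\begin{theorem}\label{th:smooth}
Let $\beta\in(0,1)$ and $p\in[1,\infty)$. Almost surely, for all $(s,t)\in\T$, the map $\Phi_{s,t}:[0,2\pi]\to E_\beta$ is of class $C^\infty$. There is a constant $C$ such that for all $k\geq0$,
\begin{equation}\label{eq:gevrey}
\Big\|\sup_{(s,t)\in\T}\ \sup_{u\in[0,2\pi]}\|\partial_u^k\Phi_{s,t}(u)\|_{-\beta}\Big\|_{L^p}\leq C^{k+1}(k!)^2 .
\end{equation}
Besides, for every $k\geq1$,
\begin{equation}\label{eq:powers}
\sup_{(s,t)\in\T}\big\|(i\zeta^\epsilon_{s,t})^k-\partial_u^k\Phi_{s,t}(0)\big\|_{-\beta}\underset{\epsilon\to0}\longrightarrow0\qquad\text{in }L^p .
\end{equation}
\end{theorem}

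\subsection{Strategy of the proof}

The areas $A_n$ are the Fourier coefficients of $\int\Phi(u)\d z$. Once this function is known to be smooth on $[0,2\pi]$, their expansion is read from the jumps of its derivatives at $0\equiv2\pi$.

We approximate $\Phi$ by $e^{iu\zeta^\epsilon}-1$. Up to an explicit factor, $e^{iu\zeta^\epsilon}$ is the exponential of a conformal martingale. This has two consequences. First, Doob's inequality lets us replace the time $1$ with an exit time. Second, the contribution of a visit of $B$ near a point $z$ can be computed exactly, and it is holomorphic in $u$, uniformly in $\epsilon$. For $p$ points at mutual distances at least $r$, we deduce that the $p$-point function is holomorphic in a domain of width $1/\log(1/r)$. Its derivatives then diverge only like powers of $\log(1/r)$, and can be integrated over the positions of the points.

Until the end of Section \ref{sec:path}, the constants $c,C>0$ depend only on $\rho$, $p$ and $\beta$, unless an index says otherwise. They never depend on $\epsilon$. We write $D(z,r)$ for open discs, and
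\[
\I=[0,\tfrac23],\qquad Q_0=[-2,2]^2\subset D(0,3).
\]
The exit times of $B$ and $B'$ from $D(0,4)$ are denoted by $\sigma$ and $\sigma'$.

\section{Preliminary lemmas}\label{sec:prelim}

Let $\phi_\epsilon=\rho_\epsilon*\log|\cdot|$. With $\partial,\bar\partial$ the Wirtinger derivatives, we have $\omega_\epsilon=2\partial\phi_\epsilon$ and $\bar\partial\omega_\epsilon=\pi\rho_\epsilon$. Since $\rho$ is radial,
\begin{equation}\label{eq:kernel}
\log|x|\leq\phi_\epsilon(x)\leq\log(|x|\vee\epsilon),\qquad
\omega_\epsilon(x)=\frac1x\int_{D(0,|x|)}\rho_\epsilon,\qquad
|\omega_\epsilon(x)|\leq\frac C{|x|\vee\epsilon}.
\end{equation}
We define, with an It\^o integral,
\[
L_t(z)=\phi_\epsilon(z)+\int_0^t\omega_\epsilon(B_v-z)\d B_v ,
\]
and we define $L'$ in the same way from $B'$. Recall that $\langle B,B\rangle=0$ and $\langle B,\bar B\rangle_t=2t$. In particular, entire functions of $L_t(z)$ are local martingales. Finally, for $a,b\in\C$, let
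\[
\ell_{a,b}(z)=\log|a-z|+\log|b-z|+i\Arg\frac{b-z}{a-z},\qquad\ell^\epsilon_{a,b}=\rho_\epsilon*\ell_{a,b},
\]
where $\Arg$ is the principal argument.

\begin{lemma}\label{le:gauge}
For $s\leq0\leq t$,
\begin{align}
\Re L_t(z)&=\phi_\epsilon(B_t-z)-\pi\nu^\epsilon_{0,t}(z),\label{eq:real}\\
2\pi i\,\zeta^\epsilon_{s,t}&=L_t+\overline{L'_{-s}}-\ell^\epsilon_{B_s,B_t}.\label{eq:gauge}
\end{align}
\end{lemma}

\begin{proof}
The Stratonovich integral of $\omega_\epsilon(x-z)\d x$ along $B$ on $[0,t]$ exceeds the It\^o integral by $\int_0^t\bar\partial\omega_\epsilon(B_v-z)\d v=\pi\nu^\epsilon_{0,t}(z)$, which is real. The real part of the form $\omega_\epsilon(x)\d x$ is the differential of $\phi_\epsilon$. This gives \eqref{eq:real}, and shows that $\Im L_t-\Im L'_{-s}$ is the contribution of the Brownian arc to $2\pi\theta^\epsilon_{s,t}$. The contribution of the segment is $-\Im\ell^\epsilon_{B_s,B_t}$, and \eqref{eq:gauge} follows.
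\end{proof}

\begin{lemma}\label{le:expo}
Let $z\in Q_0$, $r\in(0,\frac18]$ and $\Lambda=\log(1/r)$. Let $M$ be a real continuous local martingale with $M_0=0$ and
\[
\langle M\rangle_\sigma\leq C_0\int_0^\sigma(|B_v-z|\vee r)^{-2}\d v .
\]
Then $\E[e^{c_0|M_\sigma|/\Lambda}]\leq4$, for a constant $c_0>0$ which depends only on $C_0$.
\end{lemma}

\begin{proof}
The Green function of $D(0,4)$ is at most $\frac1\pi\log\frac8{|x-y|}$. Treating separately the regions $|x-y|\geq r$ and $|x-y|<r$, we get
\[
\sup_{x\in D(0,4)}\E_x\int_0^\sigma(|B_v-z|\vee r)^{-2}\d v\leq C\Lambda^2 .
\]
Khas'minskii's lemma \cite{Khas} states that, for $V\geq0$, the bound $\sup_x\E_x\int_0^\sigma V(B_v)\d v\leq\frac12$ implies $\E_x\exp\int_0^\sigma V(B_v)\d v\leq2$. Thus $\E e^{2\lambda^2\langle M\rangle_\sigma}\leq2$ for $|\lambda|\leq c_0/\Lambda$. By the Cauchy--Schwarz inequality and the exponential supermartingale, $\E e^{\lambda M_\sigma}\leq(\E e^{2\lambda^2\langle M\rangle_\sigma})^{1/2}\leq2$.
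\end{proof}

The next lemma describes one visit near a point. Set $\epsilon_0=10^{-3}$.

\begin{lemma}\label{le:disc}
Let $\epsilon\leq\epsilon_0$. Start $B$ from a point $x$ with $|x|=\frac12$, let $\tau$ be its exit time from the unit disc, and let $U=\int_0^\tau\omega_\epsilon(B_v)\d B_v-\log2$. There is a continuous function $\kappa(\alpha;x,y)$, defined for $|\alpha|<\frac34$, $|x|=\frac12$, $|y|=1$ and holomorphic in $\alpha$, such that
\[
\E_x[e^{\alpha U}\mid B_\tau]=\kappa(\alpha;x,B_\tau)\quad\text{for }\alpha\in\I,
\]
and $|\kappa(\alpha;x,y)|\leq1+C\dist(\alpha,\I)$ whenever $\dist(\alpha,\I)\leq\frac1{24}$.
\end{lemma}

\begin{proof}
Let $\alpha\in\I$ and $Z_t=\exp(\alpha\int_0^t\omega_\epsilon(B_v)\d B_v)$. As in \eqref{eq:real}, we have $|Z_t|\leq2^\alpha$ for $t\leq\tau$, and $\Re U\leq0$. Since $\d Z=\alpha Z\omega_\epsilon(B)\d B$, the drift of $Z_tw(B_t)$, for a smooth function $w$, is
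\[
2Z_t\,\big[(\partial+\alpha\omega_\epsilon)\bar\partial w\big](B_t)\d t .
\]
It vanishes for $w(x)=x^n$, $n\geq0$. For $n\geq1$, set
\[
H_n(t)=\int_0^ts^{2n-1}e^{-2\alpha\phi_\epsilon(s)}\d s,\qquad
w_n(x)=x^{-n}H_n(|x|)=\bar x^n\int_0^1s^{2n-1}e^{-2\alpha\phi_\epsilon(sx)}\d s .
\]
The function $w_n$ is smooth, and $\bar\partial w_n=\frac12\bar x^{n-1}e^{-2\alpha\phi_\epsilon}$. Hence the drift vanishes for $w_n$ too. By optional stopping, the coefficients $c_n=\E_x[Z_\tau B_\tau^n]$ are
\begin{equation}\label{eq:cn}
c_n=x^n\quad(n\geq0),\qquad c_{-n}=x^{-n}\frac{H_n(1/2)}{H_n(1)}\quad(n\geq1).
\end{equation}

Now let $\alpha$ be complex, with $|\alpha|\leq\frac34$. By \eqref{eq:kernel}, $|e^{-2\alpha\phi_\epsilon(s)}|\leq s^{-3/2}$ on $(0,1]$, and $\phi_\epsilon(s)=\log s$ for $s\geq\epsilon$. Therefore
\[
|H_n(\tfrac12)|\leq\frac{2^{5/2-2n}}n,\qquad
\Big|H_n(1)-\frac1{2n-2\alpha}\Big|\leq2\int_0^\epsilon s^{2n-5/2}\d s\leq\frac{4\sqrt\epsilon}n\leq\frac1{7n}.
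\]
As $|2n-2\alpha|\leq\frac72n$, we get $|H_n(1)|\geq\frac1{7n}$. So \eqref{eq:cn} defines holomorphic functions of $\alpha$, with $|c_n|\leq40\cdot2^{-|n|}$ for all $n\in\Z$.

The density of $B_\tau$ with respect to the uniform probability on the circle is $\frac{1-|x|^2}{|x-y|^2}\geq\frac13$. We set
\[
\kappa(\alpha;x,y)=2^{-\alpha}\frac{|x-y|^2}{1-|x|^2}\sum_{n\in\Z}c_ny^{-n}.
\]
This function is holomorphic in $\alpha$ and bounded by an absolute constant. For $\alpha\in\I$, comparing Fourier coefficients shows that it is the required conditional expectation, so that $|\kappa|\leq1$. Cauchy's estimate for $\partial_\alpha\kappa$ gives the last assertion.
\end{proof}

\section{The $p$-point function}\label{sec:ppoint}

Let $z_1,\dots,z_p$ be distinct non-zero points of $Q_0$, and set
\begin{equation}\label{eq:r}
r=\tfrac18\min\{1,\ |z_j|,\ |z_j-z_l|:\ j\neq l\},\qquad\Lambda=\log(1/r).
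\end{equation}
For each $j$, let $L^j$ be either $L_\sigma(z_j)$ or its complex conjugate. By \eqref{eq:real}, $\Re L^j\leq\log7$, and $L^j$ has moments of all orders. Hence
\[
F(\alpha_1,\dots,\alpha_p)=\E\Big[\exp\Big(\sum_{j=1}^p\alpha_jL^j\Big)\Big]
\]
is smooth on $\I^p$, and can be differentiated under the expectation.

\begin{proposition}\label{prop:ppoint}
For all $\epsilon\in(0,1]$, the function $F$ extends to a holomorphic function, bounded by $C$, on the set $\mathcal U=\{\alpha\in\C^p:\ \dist(\alpha_j,\I)<c/\Lambda\text{ for all }j\}$.
\end{proposition}

\begin{proof}
Assume first that $\epsilon>2\epsilon_0r$. Then $|\omega_\epsilon(x)|\leq C/(|x|\vee r)$, so Lemma \ref{le:expo} applies to the real and imaginary parts of $L(z_j)-\phi_\epsilon(z_j)$. Also $|\phi_\epsilon(z_j)|\leq\Lambda$. On $\mathcal U$ we have $|e^{\alpha_jL^j}|\leq7e^{c|L^j|/\Lambda}$. For $c$ small enough, H\"older's inequality shows that the product of these bounds has expectation at most $C$. The formula defining $F$ then gives the extension.

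Assume now that $\epsilon\leq2\epsilon_0r$. We separate the windings made close to the points from the others, in the spirit of \cite{PY}. The closed discs of radius $2r$ around the $z_j$ are disjoint, are contained in $D(0,4)$, and do not contain $0$. Set $T_0=0$. For $l\geq1$, let $S_l$ be the first time after $T_{l-1}$ at which $B$ is at distance $r$ from one of the points, and let $z_{j(l)}$ be this point. Let $T_l$ be the first time after $S_l$ at which $B$ leaves $D(z_{j(l)},2r)$. We denote by $\mathcal N$ the number of indices $l$ with $S_l<\sigma$, and we set
\begin{align*}
U_l&=L_{T_l}(z_{j(l)})-L_{S_l}(z_{j(l)})-\log2,\\
M_j&=\Im\int_0^\sigma\mathbf 1\Big\{v\notin\bigcup_{l:\,j(l)=j}[S_l,T_l]\Big\}\frac{\d B_v}{B_v-z_j}.
\end{align*}
At the times retained in $M_j$, we have $|B_v-z_j|\geq r\geq\epsilon$. Identifying real and imaginary parts with the help of \eqref{eq:real}, we obtain
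\begin{equation}\label{eq:split}
L_\sigma(z_j)=\log|B_\sigma-z_j|+iM_j+\sum_{l\leq\mathcal N,\ j(l)=j}U_l .
\end{equation}

Let $\mathcal G$ be the $\sigma$-field generated by the outer pieces $v\mapsto B_{(T_{l-1}+v)\wedge S_l}$, $l\geq1$. It does not record the durations of the inner pieces $B|_{[S_l,T_l]}$. The variables $\mathcal N$, $j(l)$ and $B_\sigma$ are $\mathcal G$-measurable. So is $M_j$, because the angle swept around $z_j$ by an inner piece with $j(l)\neq j$ depends only on the endpoints of this piece. By the strong Markov property, the inner pieces are independent given $\mathcal G$. The $l$-th one is a Brownian motion started from $B_{S_l}$ and conditioned to leave its disc at $B_{T_l}$. We rescale it by $1/2r$ and apply Lemma \ref{le:disc}, with $\epsilon/2r$ in place of $\epsilon$. For $\alpha\in\I^p$, this gives
\begin{equation}\label{eq:rep}
F(\alpha)=\E\Big[\prod_{j=1}^p|B_\sigma-z_j|^{\alpha_j}e^{\pm i\alpha_jM_j}\prod_{l\leq\mathcal N}\kappa_l(\alpha_{j(l)})\Big].
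\end{equation}
Here $\kappa_l(\alpha)$ is $\kappa(\alpha;x_l,y_l)$, with $x_l,y_l$ the rescaled endpoints of the piece. For the points where $L^j$ is a conjugate, the sign is a minus and $\kappa_l(\alpha)=\overline{\kappa(\bar\alpha;x_l,y_l)}$.

The integrand in \eqref{eq:rep} is holomorphic on $\mathcal U$. Since $1\leq|B_\sigma-z_j|\leq7$, it is bounded there by
\begin{equation}\label{eq:dom}
7^p\exp\Big(\frac c\Lambda\sum_{j=1}^p|M_j|+\frac{Cc}\Lambda\,\mathcal N\Big).
\end{equation}
Lemma \ref{le:expo} applies to each $M_j$. Write $\mathcal N=\sum_j\mathcal N_j$ according to the value of $j(l)$. From distance $2r$ to $z_j$, the motion reaches distance $7$ before distance $r$ with probability $\log2/\log(7/r)\geq1/(3\Lambda)$. In that case it has left $D(0,4)$. Hence $\P(\mathcal N_j>l)\leq(1-\frac1{3\Lambda})^l$. By H\"older's inequality, the expectation of \eqref{eq:dom} is at most $C$ when $c$ is small enough. The right-hand side of \eqref{eq:rep} is the announced extension.
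\end{proof}

\section{From the $p$-point function to pathwise estimates}\label{sec:path}

We now prove Theorem \ref{th:smooth}. Decreasing $\beta$ or increasing $p$ strengthens the statement. We may thus assume that $\beta\leq\frac15$ and that $p$ is an even integer larger than $8/\beta$.

Let $\mathcal Q_j$ be the partition of $Q_0$ into dyadic squares of side $2^{-j}$, and let $\Pi_j$ be the operator which averages over these squares. With $\av_Q$ the average over $Q$, set
\[
[\Xi]=\sup_{j\geq0}\ \sup_{Q\in\mathcal Q_j}2^{-\beta j/2}|\av_Q\Xi|,\qquad
[g]_*=\|\Pi_0g\|_{L^1(Q_0)}+\sum_{j\geq1}2^{\beta j/2}\|\Pi_jg-\Pi_{j-1}g\|_{L^1(Q_0)}.
\]
For $g$ integrable, $\Pi_jg\to g$ in $L^1$. Hence, for $\Xi$ bounded,
\begin{equation}\label{eq:pair}
\Big|\int_{Q_0}\Xi\,g\d z\Big|\leq[\Xi]\,[g]_* .
\end{equation}
By \eqref{eq:gauge}, $e^{2\pi i\alpha\zeta^\epsilon}$ is a product of two factors. We estimate one in each of these norms. For $k\geq0$ and $\alpha\in\I$, let
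\[
\Xi^{k,\alpha}_{t',t}=\big(L_t+\overline{L'_{t'}}\big)^k\exp\big(\alpha(L_t+\overline{L'_{t'}})\big).
\]

\begin{lemma}\label{le:mart}
For all $k\geq0$,
\[
\Big\|\sup_{\alpha\in\I}\ \sup_{t'\leq\sigma',\,t\leq\sigma}[\Xi^{k,\alpha}_{t',t}]\Big\|_{L^p}\leq C^{k+1}(k!)^2 .
\]
\end{lemma}

\begin{proof}
Fix $\alpha\in\I$ and $Q\in\mathcal Q_j$. Expand the $p$-th power of the average over $Q$, and use the independence of $B$ and $B'$. We get
\[
\E\big|\av_Q\Xi^{k,\alpha}_{\sigma',\sigma}\big|^p=\frac1{|Q|^p}\int_{Q^p}\partial_{\alpha_1}^k\cdots\partial_{\alpha_p}^k(FF^*)(\alpha,\dots,\alpha)\d z_1\cdots\d z_p ,
\]
where $F$ is the function of Section \ref{sec:ppoint} with $p/2$ conjugates, and $F^*(\alpha)=\overline{F(\bar\alpha)}$. By Proposition \ref{prop:ppoint} and Cauchy's estimate, the integrand is at most $C(k!)^p(C\Lambda)^{kp}$ in modulus.

For independent uniform points in $Q$, the probability that $\Lambda>j\log2+\lambda$ is at most $Ce^{-2\lambda}$, for all $\lambda\geq0$. The average of $\Lambda^{kp}$ is therefore at most $(C(j+k))^{kp}$. Using $x^k\leq k!\,\eta^{-k}e^{\eta x}$ with $\eta=\frac\beta4\log2$, we obtain
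\begin{equation}\label{eq:square}
\big\|\av_Q\Xi^{k,\alpha}_{\sigma',\sigma}\big\|_{L^p}\leq C^{k+1}k!\,(j+k)^k\leq C^{k+1}(k!)^2\,2^{\beta j/4}.
\end{equation}

Up to the times $\sigma$ and $\sigma'$, the real parts of $L(z)$ and $L'(z)$ are at most $\log7$. For fixed $\epsilon$, the suprema of their moduli have moments of all orders, uniformly in $z\in Q_0$. So $\av_Q\Xi^{k,\alpha}_{t'\wedge\sigma',t\wedge\sigma}$ is an $L^p$-bounded martingale in $t$ given $B'$, and in $t'$ given $B$. The supremum of its modulus over $t$ is then a submartingale in $t'$. Two applications of Doob's inequality show that \eqref{eq:square} still holds, up to a factor $4$, with the supremum over $t'\leq\sigma'$ and $t\leq\sigma$ inside the norm.

There are $16\cdot4^j$ squares in $\mathcal Q_j$, and $\sum_j4^j2^{-\beta jp/4}<\infty$. Summing the $p$-th powers over all squares gives the bound for each fixed $\alpha$. We conclude with
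\[
\sup_{\alpha\in\I}[\Xi^{k,\alpha}]\leq[\Xi^{k,0}]+\int_\I[\Xi^{k+1,\alpha}]\d\alpha .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:chord}
If $|a|,|b|\leq1$, $\|f\|_\beta\leq1$, $\alpha\in\I$ and $l\geq0$, then
\[
\big[f\,\partial_\alpha^le^{-\alpha\ell^\epsilon_{a,b}}\big]_*\leq C\,12^l\,l!\,.
\]
\end{lemma}

\begin{proof}
By Cauchy's formula, it suffices to treat the case $l=0$ for all complex $\alpha$ with $|\alpha|\leq\frac34$. Write $\ell^\epsilon=\ell^\epsilon_{a,b}$ and $\delta_yg=g(\cdot+y)-g$, where $|y|\leq\sqrt2$.

By \eqref{eq:kernel} and $|\Im\ell^\epsilon|\leq\pi$, we have $|e^{-\alpha\ell^\epsilon(z)}|\leq C|a-z|^{-3/4}|b-z|^{-3/4}$ on $D(0,5)$. Thus $e^{-\alpha\ell^\epsilon}$ is bounded by $C$ in $L^{5/4}(D(0,5))$.

The function $\ell_{a,b}$ jumps by $2\pi i$ across the segment $[a,b]$. Elsewhere, its gradient is at most $C(|z-a|^{-1}+|z-b|^{-1})$. So its total variation on $D(0,6)$ is at most $C$, and $\|\delta_y\ell^\epsilon\|_{L^1(Q_0)}\leq C|y|$.

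The inequality $|e^w-e^{w'}|\leq(|e^w|+|e^{w'}|)\min(1,|w-w'|)$ and H\"older's inequality now give
\[
\|\delta_ye^{-\alpha\ell^\epsilon}\|_{L^1(Q_0)}\leq C\big\|\min(1,|\delta_y\ell^\epsilon|)\big\|_{L^5(Q_0)}\leq C|y|^{1/5}.
\]
For $g=fe^{-\alpha\ell^\epsilon}$, we deduce $\|\delta_yg\|_{L^1(Q_0)}\leq C|y|^\beta$. Averaging over $y\in[-2^{-j},2^{-j}]^2$ gives $\|g-\Pi_jg\|_{L^1(Q_0)}\leq C2^{-\beta j}$, hence $[g]_*\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Let $\Phi^\epsilon_{s,t}(u)=e^{iu\zeta^\epsilon_{s,t}}-1$. This is a smooth $L^1(\C)$-valued function of $u$. For a family $G=(G_{s,t}(u))$ of elements of $E_\beta$, set
\[
\|G\|_\T=\sup_{(s,t)\in\T}\ \sup_{u\in2\pi\I}\|G_{s,t}(u)\|_{-\beta}.
\]
We first show that, uniformly in $\epsilon\in(0,1]$,
\begin{equation}\label{eq:uniform}
\big\|\,\|\partial_u^k\Phi^\epsilon\|_\T\big\|_{L^p}\leq C^{k+1}(k!)^2 .
\end{equation}

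Let $\Gamma^\epsilon_k(B)$ be the supremum of $\|\partial_u^k\Phi^\epsilon_{s,t}(u)\|_{-\beta}$ over $u\in2\pi\I$ and over all $s\leq0\leq t$ such that $B([s,t])\subset D(0,1)$. For these times, $\zeta^\epsilon_{s,t}$ vanishes outside $Q_0$. If $k\geq1$ and $u=2\pi\alpha$, then \eqref{eq:gauge} gives
\[
(2\pi)^k\int f\,\partial_u^k\Phi^\epsilon_{s,t}(u)\d z=\sum_{l=0}^k\binom kl\int_{Q_0}\Xi^{k-l,\alpha}_{-s,t}\,f\,\partial_\alpha^le^{-\alpha\ell^\epsilon_{B_s,B_t}}\d z .
\]
By \eqref{eq:pair} and Lemmas \ref{le:mart} and \ref{le:chord}, we get $\|\Gamma^\epsilon_k\|_{L^{2p}}\leq C^{k+1}(k!)^2$. The case $k=0$ is immediate, since $|e^{iu\zeta^\epsilon}|=e^{-u\nu^\epsilon/2}\leq1$.

Let $B^*=\sup_{[-1,1]}|B|$. For an integer $R\geq1$, let $B^R_v=R^{-1}B_{R^2v}$, which is again a two-sided Brownian motion. The value $\zeta^\epsilon_{s,t}(Rz)$ is the value at $z$ of the field $\zeta^{\epsilon/R}_{s/R^2,t/R^2}$ built from $B^R$. Also, $\|f(R\,\cdot)\|_\beta\leq R\|f\|_\beta$. Therefore
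\[
\|\partial_u^k\Phi^\epsilon\|_\T\leq\sum_{R\geq1}\mathbf 1_{\{R-1\leq B^*<R\}}\,R^3\,\Gamma_k^{\epsilon/R}(B^R).
\]
H\"older's inequality and the Gaussian tail of $B^*$ give \eqref{eq:uniform}.

We now let $\epsilon\to0$. For $u\geq0$, both $\Phi^\epsilon$ and $\Phi$ are pointwise bounded by $2$. By \eqref{eq:local},
\[
\|\Phi^\epsilon-\Phi\|_\T\leq2\big|\{z:\dist(z,B([-1,1]))\leq\epsilon\}\big|+C\epsilon(B^*+1).
\]
The right-hand side tends to $0$ almost surely, since $B([-1,1])$ is compact and negligible. By domination, it tends to $0$ in $L^p$.

For $G$ smooth in $u$, comparing $\partial_u^kG$ with a $k$-th finite difference of step $\pm\eta$ gives
\[
\|\partial_u^kG\|_\T\leq C_k\big(\eta^{-k}\|G\|_\T+\eta\,\|\partial_u^{k+1}G\|_\T\big),\qquad0<\eta\leq1/k .
\]
We apply this to $G=\Phi^\epsilon-\Phi^{\epsilon'}$, use \eqref{eq:uniform}, and let first $\epsilon,\epsilon'$ and then $\eta$ tend to $0$. We find that $\partial_u^k\Phi^\epsilon$ is a Cauchy family for the norm $\|\,\|\cdot\|_\T\|_{L^p}$. Along a diagonal subsequence, almost surely, all the derivatives converge for $\|\cdot\|_\T$.

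Hence $\Phi_{s,t}$ is smooth on $[0,\frac{4\pi}3]$ for all $(s,t)\in\T$, its derivatives are the limits of those of $\Phi^\epsilon_{s,t}$, and they satisfy \eqref{eq:uniform}. At $u=0$, this is \eqref{eq:powers}. Finally, $\theta_{s,t}$ is integer-valued, so that
\begin{equation}\label{eq:sym}
\Phi_{s,t}(2\pi-u)=\overline{\Phi_{s,t}(u)} .
\end{equation}
This extends the smoothness and the bounds to $[0,2\pi]$.
\end{proof}

\section{Computation of the expansions}\label{sec:exp}

Testing Theorem \ref{th:smooth} against $f=1$ shows that
\[
\Psi(u)=\int_\C(e^{iu\theta(z)}-1)\d z=\sum_{n\neq0}A_n(e^{iun}-1)
\]
is almost surely smooth on $[0,2\pi]$. It also shows that the limits $m_k$ exist in $L^p$, and that $\Psi^{(k)}(0)=i^km_k$. In particular, they do not depend on $\rho$. By \eqref{eq:sym}, $\Psi^{(k)}(2\pi)=i^k\overline{m_k}$.

Let us compute $m_1$. Clearly $\int\nu^\epsilon=1$. For $|x|<R-1$, we have $\int_{D(0,R)}\omega_\epsilon(x-z)\d z=\pi\bar x$. The stochastic Fubini theorem, on the event $\{B^*<R-1\}$, gives
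\[
\int\theta^\epsilon\d z=\frac12\Im\oint_\gamma\bar x\d x=\mathcal A .
\]
Since $R$ is arbitrary, $m_1=\mathcal A+\frac i2$.

In the next two proofs, we admit that $W$ has no atom. This is proved in Section \ref{sec:atom}.

\begin{proof}[Proof of Theorem \ref{th:areas}]
For $n\neq0$, integrating by parts $J+1$ times gives
\[
A_n=\frac1{2\pi}\int_0^{2\pi}\Psi(u)e^{-inu}\d u
=\frac1{2\pi}\sum_{k=1}^J\frac{i^k(m_k-\overline{m_k})}{(in)^{k+1}}+\frac1{2\pi(in)^{J+1}}\int_0^{2\pi}\Psi^{(J+1)}(u)e^{-inu}\d u .
\]
The $k$-th term is $\Im m_k/(\pi n^{k+1})$. We can thus take $R_J=|m_J|+\sup_{[0,2\pi]}|\Psi^{(J+1)}|$, and \eqref{eq:gevrey} bounds its norm. The case $J=3$ is the two-term formula for $A_n$. Summing it over $n\geq N$ gives the formula for $D_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
We fix the path, and constants may now depend on it and on $J$. The function $\psi(u)=\Psi(u)/u$ is smooth on $[0,\pi]$, and $\Re\psi(0)=-\Im m_1<0$. By Theorem \ref{th:areas}, $A_n>0$ for all large $n$. Hence $\Re\Psi(u)=-\sum A_n(1-\cos nu)<0$ on $(0,\pi]$. It follows that $\Re\psi\leq-c<0$ on $[0,\pi]$.

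The characteristic function of $\Sigma_K$ is $e^{K\Psi}$. With $x=n/K$, Fourier inversion gives
\[
K\,\P'(\Sigma_K=n)=\frac1\pi\Re\int_0^{K\pi}e^{-ixv}G(v)\d v,\qquad G(v)=e^{v\psi(v/K)} .
\]
On the other hand, $\int_0^\infty(iv)^le^{-iv(x-m_1)}\d v=-i\,l!\,(x-m_1)^{-l-1}$. Therefore
\[
\frac1\pi\Im\sum_{j<J}K^{-j}r_j(x-m_1)=\frac1\pi\Re\int_0^\infty e^{-ixv}H(v)\d v,\qquad H(v)=e^{im_1v}\sum_{j<J}K^{-j}P_j(iv).
\]

On the set $\{0\leq h\leq1,\ v\geq0,\ hv\leq\pi\}$, each partial derivative of $(h,v)\mapsto e^{v\psi(hv)}$ is bounded by a polynomial in $v$ times $e^{-cv}$. Its Taylor coefficients at $h=0$ are the functions $e^{im_1v}P_j(iv)$. Taylor's formula in $h$, at $h=1/K$, then shows that for $l\leq2$,
\begin{equation}\label{eq:taylor}
\int_0^{K\pi}|G^{(l)}-H^{(l)}|\d v+\int_{K\pi}^\infty|H^{(l)}|\d v+|G'(K\pi)|\leq CK^{-J}.
\end{equation}
The case $l=0$ gives the result for $|x|\leq1$.

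For $|x|>1$, we integrate by parts twice in both integrals. The boundary terms at $0$ cancel, because $G(0)=H(0)=1$ and $G'(0)=H'(0)=im_1$. The first boundary term at $K\pi$ is $(-1)^ne^{K\Psi(\pi)}/(-ix)$. Its real part is zero, since $\Psi(\pi)$ is real. By \eqref{eq:taylor}, the remaining terms contribute at most $CK^{-J}x^{-2}$. This proves the first assertion.

The midpoint rule gives
\[
K\,\P([KZ]=n)=\frac1\pi\Im r_0(x-m_1)+O\Big(\frac{K^{-2}}{1+x^2}\Big).
\]
Together with the case $J=2$, this yields
\[
K\,d_{TV}(\Sigma_K,[KZ])=\frac1{2\pi K}\sum_{n\in\Z}\big|\Im r_1(n/K-m_1)\big|+O(K^{-1}).
\]
This Riemann sum converges to the announced integral. The integrand is equivalent to $|W||x|^{-3}$ at infinity, and $W\neq0$ almost surely, so the integral is positive.
\end{proof}

\section{The second coefficient has no atom}\label{sec:atom}

For $s<t$, let $W_{s,t}=\lim_{\epsilon\to0}\int\theta^\epsilon_{s,t}\nu^\epsilon_{s,t}\d z$. This variable is distributed as $(t-s)W$. We show that $W_{0,1+h}-W_{0,1}$ is not small, because of the time spent in the triangle swept by the closing segment. Let $\Delta_h$ be the triangle with vertices $0,B_1,B_{1+h}$, and let $\nu(\Delta_h)=\int_0^1\mathbf 1_{\Delta_h}(B_v)\d v$.

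\begin{lemma}\label{le:triangle}
For $h\in(0,1]$, $\ \E\big[\big(\nu(\Delta_h)-|W_{0,1+h}-W_{0,1}|\big)_+\big]\leq Ch^{3/4}$.
\end{lemma}

\begin{proof}
We have $\theta^\epsilon_{0,1+h}=\theta^\epsilon_{0,1}+\theta^\epsilon_{1,1+h}\pm\rho_\epsilon*\mathbf 1_{\Delta_h}$, with the sign given by the orientation of the triangle. Almost surely, $B$ spends no time on $\partial\Delta_h$. Hence
\[
W_{0,1+h}-W_{0,1}=\pm\int_0^{1+h}\mathbf 1_{\Delta_h}(B_v)\d v+W_{1,1+h}+\lim_{\epsilon\to0}(I_1^\epsilon+I_2^\epsilon)
\]
in probability, where $I^\epsilon_1=\int\theta^\epsilon_{1,1+h}\nu^\epsilon_{0,1}$ and $I^\epsilon_2=\int\theta^\epsilon_{0,1}\nu^\epsilon_{1,1+h}$. By Fatou's lemma, it suffices to show that $\E|I^\epsilon_1|+\E|I^\epsilon_2|\leq Ch^{3/4}$ uniformly in $\epsilon$.

Consider the independent Brownian motions $B^+_v=B_{1+v}-B_1$, $v\leq h$, and $B^-_v=B_{1-v}-B_1$, $v\leq1$. Let $\gamma^+$ and $\gamma^-$ be the loops obtained by closing them, and let $q=\rho_\epsilon*\omega_\epsilon$. By the stochastic Fubini theorem,
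\begin{align*}
2\pi I_1^\epsilon&=\Im\oint_{\gamma^+}(g_1(x)-g_1(0))\d x,&g_1(x)&=\int_0^1q(x-B^-_v)\d v,\\
2\pi I_2^\epsilon&=-\Im\oint_{\gamma^-}g_2(x)\d x,&g_2(x)&=\int_0^hq(x-B^+_v)\d v .
\end{align*}
Since $\bar\partial q$ is real, the stochastic integrals may be taken in the sense of It\^o.

As in \eqref{eq:kernel}, $|q(x)|\leq|x|^{-1}$ and $|\nabla q(x)|\leq C|x|^{-2}$. It follows that
\[
|q(x+y)-q(y)|\leq C|x|^{1/2}\big(|y|^{-3/2}+|x+y|^{-3/2}\big).
\]
For $a\in\{1,\frac32\}$, we have $\E|B_v-x|^{-a}\leq C\min(v^{-a/2},|x|^{-a})$. The Markov property then gives, for $t>0$,
\[
\E\Big[\Big(\int_0^t|B_v-x|^{-a}\d v\Big)^2\Big]\leq Ct^{1-a/2}\int_0^t\E|B_v-x|^{-a}\d v .
\]
We deduce that $\E|g_1(x)-g_1(0)|^2\leq C|x|$ and $\E|g_2(x)|^2\leq Ch^{3/2}|x|^{-1}$. We use independence, the It\^o isometry along the Brownian arcs, and the triangle inequality along the segments. This gives
\begin{align*}
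\E|I^\epsilon_1|&\leq C\Big(\int_0^h\E|B^+_v|\d v\Big)^{1/2}+C\,\E|B^+_h|^{3/2}\leq Ch^{3/4},\\
\E|I^\epsilon_2|&\leq Ch^{3/4}\Big(\int_0^1\E|B^-_v|^{-1}\d v\Big)^{1/2}+Ch^{3/4}\,\E|B^-_1|^{1/2}\leq Ch^{3/4}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}
For every $w\in\R$, $\P(W=w)=0$.
\end{proposition}

\begin{proof}
We first show that $h^{-2/3}\nu(\Delta_h)\to\infty$ in probability. Without changing the law of this variable, we may replace $B_{1+h}$ with $B_1+\sqrt h\,\xi$, for a fixed independent Gaussian vector $\xi$. Condition on $B_1$, and rotate so that $B_1=b>0$. The law of the path on $[0,\frac12]$ is then equivalent to the Wiener measure. So, almost surely, the path meets the open segment $(0,b)$ at some time in $(0,\frac12)$.

On an open interval around this time, $X$ stays in $[a,b-a]$ for some $a>0$. The local time of $Y$ at $0$ increases on this interval, because its support is the zero set of $Y$. For some random $c>0$ and all small $h$, the triangle contains $[a,b-a]\times[0,c\sqrt h]$ or its mirror image. The occupation formula and the continuity of local times give $\liminf h^{-1/2}\nu(\Delta_h)>0$ almost surely in this coupling, which proves the claim.

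By Lemma \ref{le:triangle}, it follows that
\begin{equation}\label{eq:big}
\P\big(|W_{0,1+h}-W_{0,1}|\leq h^{2/3}\big)\underset{h\to0}\longrightarrow0 .
\end{equation}
Now $W_{0,1+h}/(1+h)$ is the functional $W$ of the path $v\mapsto(1+h)^{-1/2}B_{(1+h)v}$. This path has the law of $B$, and it converges to $B$ uniformly on $[0,1]$. Approximating $\mathbf 1_{\{W=w\}}$ in $L^1$ by bounded continuous functionals, we obtain
\[
\P\big(W_{0,1}=w,\ W_{0,1+h}=(1+h)w\big)\underset{h\to0}\longrightarrow\P(W=w).
\]
On the event on the left, $|W_{0,1+h}-W_{0,1}|=h|w|$. By \eqref{eq:big}, the limit is $0$.
\end{proof}

\section{Further discussion}\label{sec:disc}

\subsection*{Weights and exceptional times}
Every compact time interval contains, or can be enlarged to contain, a rational point, and every interval of positive length contains one. Translating and rescaling Theorem \ref{th:smooth} countably many times, we find a single almost sure event on which $\Phi_{s,t}$ is smooth for all $s<t$. On this event, write $\partial_u^k\Phi_{s,t}(0)=i^k\mathbf m_k(s,t)$. The integration by parts of Section \ref{sec:exp} gives, for all $s<t$, all bounded real H\"older functions $f$ and all $J$,
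\[
\int_{\{\theta_{s,t}=n\}}f(z)\d z=\frac1\pi\sum_{k=1}^{J-1}\frac{\Im\langle\mathbf m_k(s,t),f\rangle}{n^{k+1}}+O(|n|^{-J-1}).
\]
By \eqref{eq:powers}, $\Im\langle\mathbf m_1(s,t),f\rangle=\frac12\int_s^tf(B_v)\d v$. The expansion in Theorem \ref{th:poisson} was deduced only from the smoothness of $\Psi$ and from $\Im m_1>0$. It therefore holds for all the arcs of the path simultaneously, each with its own coefficients.

\subsection*{The Brownian loop}
Let $\lambda(\mathrm ds\,\mathrm dt)$ be the self-intersection local time of $B$, viewed as a measure on $\{0\leq s<t\leq1\}$, and let $\mathcal L^T$ be a Brownian loop of duration $T$. Le Gall \cite{LeGall87} proved that, for every non-negative Borel functional $F$ of paths,
\[
\E\int F\big((B_{s+v}-B_s)_{v\leq t-s}\big)\,\lambda(\mathrm ds\,\mathrm dt)=\int_{0\leq s<t\leq1}\E[F(\mathcal L^{t-s})]\frac{\d s\d t}{2\pi(t-s)} .
\]
Consider the following scale-invariant property of a path: its function $\Psi$ is smooth on $[0,2\pi]$, and $\Re\Psi'(0)$ equals minus half its duration. Take for $F$ the indicator that this property fails. The left-hand side vanishes by the previous paragraph, so $\mathcal L^1$ has the property almost surely. The almost sure expansions of $A_n$ and of $\P'(\Sigma_K=n)$ thus hold for the Brownian loop, with $m_k$ defined as $i^{-k}\Psi^{(k)}(0)$.

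\subsection*{The remainder}
The bound on $R_J$ shows that $\sum_JR_J(2C_1)^{-J}(J!)^{-2}$ is almost surely finite. Truncating the series of Theorem \ref{th:areas} at $J=\lfloor c\sqrt{|n|}\rfloor$, for a small constant $c$, therefore leaves an error $O(e^{-c\sqrt{|n|}})$ almost surely. We have not proved that the factor $(J!)^2$ is sharp, nor that the series diverges.

\end{document}
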